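\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Psh}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
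\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator*{\colim}{colim}

\title{Sharp pasting theorems for iterated Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a union of arbitrary pasting shapes to be preserved by the nerve into $d$-uple Segal spaces. We then prove a pasting theorem for freely generated $d$-uple categories, allowing loops and identity faces, and determine in every dimension which edges of the generators have to be assumed non-degenerate. We also disprove Ruit's conjecture on $d$-categorical nerves of pasting shapes, and prove it for locally composable shapes of dimension two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cells of a $d$-uple category, in the sense of Ehresmann \cite{Ehr}, are cubes that can be composed in $d$ directions. One usually computes in such a structure by drawing an arrangement of cells and speaking of its composite. This needs justification already for $d=2$. Dawson and Par\'e \cite{DP} showed that all ways of composing a tiled rectangle in a double category agree, and that some tilings, such as the \emph{pinwheel}, cannot be composed at all.

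Results of this type are called \emph{pasting theorems}. In the homotopy coherent setting, they assert that certain strict colimits are also homotopy colimits. Power's theorem for 2-categories \cite{Power} was lifted to $(\infty,2)$-categories by Columbus \cite{Col} and by Hackney, Ozornova, Riehl and Rovelli \cite{HORR}. Campion \cite{Cam} proved a pasting theorem for $(\infty,n)$-categories, as a step towards Henry's conjecture that the cell attachments of all non-unital computads are homotopy pushouts. Chanavat \cite{Cha} extended it to a class that contains all regular 3-polygraphs. See also \cite{Mod} on pasting diagrams in this globular setting.

For $d$-uple Segal spaces, the weak form of $d$-uple categories, the strongest result we know of is due to Ruit \cite{Ruit}. He considers \emph{pasting shapes}, which are collections of boxes in $\N^{d}$, and attaches to each shape $I$ a $d$-uple category $[I]$. His theorem \cite[Theorem 3.49]{Ruit} says that $\bigcup_i[I_i]\to[I]$ is a Segal equivalence if $I$ is \emph{locally composable} and the $I_i$ form a \emph{covering}.

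This leaves two questions. Which hypotheses on $I$ and the $I_i$ are really needed? And what happens for diagrams that do not embed in $\N^d$, for instance because they contain loops, or cells with identities among their sides? We answer both.

\subsection*{Content of the paper}
After the preliminaries in Section~\ref{s.prelim}, we associate in Section~\ref{s.cuts} a \emph{complex of cuts} to a cell of a $d$-uple category. For a box $B$ of a pasting shape $I$, this is a finite simplicial complex $K_I(B)$. Its simplices are the sets of coordinate hyperplanes that divide $B$ into a grid of boxes of $I$. These complexes decide the first question.

\begin{thmintro}\label{A}
Let $(I_i)$ be any family of subshapes of any pasting shape $I$. Then $\bigcup_i[I_i]\to[I]$ is a Segal equivalence if and only if the following holds for every box $B$ of $I$:
\begin{enumerate}
\item if $B$ lies in no $I_i$, then $K_I(B)$ is contractible;
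\item otherwise, $\bigcup_{i:\,B\in I_i}K_{I_i}(B)\to K_I(B)$ has a contractible mapping cone.
\end{enumerate}
\end{thmintro}

This is a case of Theorem~\ref{t.criterion}, which also covers truncated Segal spaces. For a locally composable shape, every $K_I(B)$ is empty or a simplex, and we recover Ruit's theorem (Remark~\ref{r.ruit}).

For the second question we use \emph{$d$-uple computads}: the $d$-uple categories built by freely attaching cubes along arbitrary boundaries. We call a computad \emph{coherent} if its cell attachments remain pushouts in $d$-uple Segal spaces. To map a coherent computad into a $d$-uple Segal space, one only has to choose the images of the generators. All composites and their coherences are then determined up to contractible choice.

For a set $E$ of edges of the $d$-cube, a computad is \emph{$E$-regular} if no generator has an identity at an edge in $E$ (Definition~\ref{d.regular}).

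\begin{thmintro}[The pasting theorem]\label{B}
If $E$ contains an edge in each of the $d$ directions, then every $E$-regular $d$-uple computad is coherent. For $d\geq3$, this fails for every other set $E$. For $d=2$, all $E$-regular computads are coherent if and only if $E\neq\emptyset$.
\end{thmintro}

In particular, the $d$-uple analogue of Henry's conjecture holds in all dimensions, and it suffices to constrain $d$ of the $d2^{d-1}$ edges of the cube. In dimension two we can say more. Call a corner of a square \emph{degenerate} if both sides that meet there are identities.

\begin{thmintro}\label{C}
Let $\Sigma$ be a set of corners of the square. Every double computad whose generating squares have all their degenerate corners in $\Sigma$ is coherent if and only if $\Sigma$ contains no two opposite corners.
\end{thmintro}

The positive half applies both to tilings and to 2-computads whose generating 2-cells have non-identity sources, which include Power's pasting schemes. The counterexample for opposite corners has no non-trivial square with identity boundary, so it does not come from the Eckmann--Hilton argument. Theorems~\ref{B} and~\ref{C} are sharp as conditions on generators. An individual computad that violates them may still be coherent, and Theorem~\ref{t.computad} says exactly when.

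These results are proven in Section~\ref{s.proof}. In Section~\ref{s.outlook} we turn to \cite[Conjecture 5.6]{Ruit}, which predicts that the $d$-fold Segal space generated by a pasting shape is discrete and complete. It fails for every $d\geq2$, and for $d\geq3$ even for composable shapes. It holds for locally composable shapes when $d=2$.

Several ideas come from earlier work. Deducing a pasting theorem from the contractibility of a space of decompositions is Campion's strategy \cite{Cam}, also used in \cite{Cha}, and the sufficiency in Theorem~\ref{A} is a cubical version of it. What we add is a converse, which shows that the complexes of cuts of a computad are connected or empty, and local arguments that improve connectedness to contractibility. Corollary~\ref{c.shapes} is modelled on Levi's characterization of free monoids \cite{Levi}. The rewriting argument in Lemma~\ref{l.rewrite} is of the kind used for diagram groups \cite{GS}. The role of opposite corners was suggested by the ``kitty corners'' of orthogonal graph drawing \cite{BDD}.

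\subsection*{Conventions}
We use $\infty$-categories as in \cite{HTT}.
\begin{itemize}
\item We write $\Spc$ for the $\infty$-category of spaces and $\Psh=\mathrm{Fun}(\Delta^{\op,\times d},\Spc)$. The full subcategory $\Cat^d(\Spc)\subset\Psh$ of \emph{$d$-uple Segal spaces} consists of the objects that satisfy the Segal condition in each variable. The discrete ones form the category $\Cat^d(\Set)$ of \emph{$d$-uple categories}.
\item For $0\leq n\leq\infty$, a space is \emph{$n$-connected} if its $n$-truncation is contractible. Connected spaces are non-empty.
\item A map in $\Psh$ is a \emph{Segal $n$-equivalence} if it induces an equivalence on spaces of maps into every levelwise $n$-truncated $d$-uple Segal space. For $n=\infty$ we say \emph{Segal equivalence}.
\item Pushouts of $d$-uple simplicial sets along injections are pushouts in $\Psh$. We use this without comment.
\end{itemize}

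\section{Preliminaries}\label{s.prelim}

\subsection{Active maps}
Let $\Delta[\bn]$ be the presheaf represented by $\bn=([n_1],\dots,[n_d])$. The \emph{type} of $\bn$ is the set $\{a\mid n_a>0\}$. A simplex $\sigma\in X_\bn$ of a $d$-uple simplicial set is a \emph{cell} if all $n_a\leq1$, and the \emph{dimension} of a cell is the size of its type. By the Eilenberg--Zilber lemma, every simplex is uniquely of the form $s^*\bar\sigma$ with $s$ surjective and $\bar\sigma$ non-degenerate. We call $\bar\sigma$ its \emph{core}.

A map in $\Delta^{\times d}$ is \emph{active} if its components preserve least and greatest elements. The non-active maps into $\bn$ form a subobject $O[\bn]\subset\Delta[\bn]$. If $\bn$ has type $A$ and all $n_a\leq1$, we write this inclusion as $\partial\square_A\subset\square_A$.

\begin{lemma}\label{l.outer}
An object of $\Psh$ is a $d$-uple Segal space if and only if it is local for the maps $O[\bn]\to\Delta[\bn]$ with $\max_an_a\geq2$.
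\end{lemma}
\begin{proof}
For $d=1$, this is the usual reformulation $Z_n\simeq Z_{n-1}\times_{Z_{n-2}}Z_{n-1}$ of the Segal condition. So $Z$ is Segal in direction $a$ precisely when it is local for the external products of the maps $O[n]\to\Delta[n]$, $n\geq2$, with all representables in the other variables, or equivalently with all presheaves in those variables. Since $O[\bn]\to\Delta[\bn]$ is the external pushout product of the maps $O[n_a]\to\Delta[n_a]$, Segal spaces are local for it. The converse holds because a representable is built from $\emptyset$ by attaching its products of subintervals, in order of size, along maps $O[\bk]\to\Delta[\bk]$.
\end{proof}

\subsection{Computads}
Let $C_A$ denote the set of cells of type $A$ of a $d$-uple category $C$. For $a\in A$ there are source and target maps $\partial_a^\pm$, identities $1_a$, and a composition $\circ_a$, which we write in diagrammatic order. A cell $1_ax$ is an \emph{$a$-identity}. The \emph{faces} of a cell are indexed by all faces of the cube, including the cube itself.

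\begin{definition}\label{d.computad}
A \emph{$d$-uple computad} is a $d$-uple category $C$ with a sequence $\emptyset=C^{-1}\to C^0\to\dots\to C^d=C$ and pushout squares
\[
\begin{tikzcd}
\coprod_{g\in\Gamma_k}\partial\square_{A(g)}\arrow[r]\arrow[d]&C^{k-1}\arrow[d]\\
\coprod_{g\in\Gamma_k}\square_{A(g)}\arrow[r]&C^k
\end{tikzcd}
\]
in $\Cat^d(\Set)$, where $|A(g)|=k$. The elements of $\Gamma=\coprod_k\Gamma_k$ are its \emph{generators}. It is \emph{coherent} if these squares are also pushouts in $\Cat^d(\Spc)$.
\end{definition}

For $d=2$, compare \cite{FS}. Fix a computad $C$. By induction on $k$, the cells of $C^k$ obtained from generators by identities and compositions are closed under faces, and therefore exhaust $C^k$. We refer to the resulting proof principle as \emph{structural induction}.

Let $A\neq\emptyset$. A function from $C_A$ to a commutative monoid $M$ is \emph{additive} if it takes composites to sums and identities to $0$.

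\begin{lemma}\label{l.weight}
Every $M$-valued function on the generators of type $A$ extends uniquely to an additive function on $C_A$.
\end{lemma}
\begin{proof}
Additive functions on a $d$-uple category are the maps from its underlying $A$-uple category to the $A$-uple category $\bn\mapsto M^{\prod_{a\in A}n_a}$. Passing to underlying $A$-uple categories has a right adjoint, which sends $D$ to $\bn\mapsto(D_{\bn|A})^{\prod_{b\notin A}(n_b+1)}$. So the formation of additive functions takes colimits to limits. Finally, restricting additive functions along $\partial\square_{A'}\to\square_{A'}$ is a bijection for $A'\neq A$, and is the map $M\to*$ for $A'=A$.
\end{proof}

The \emph{weight} $w(c)\in\N[\Gamma]$ of a cell of positive dimension is the additive function with $w(g)=g$. If $c$ has dimension at least $2$ and $a$ belongs to its type, then
\begin{equation}\label{e.balance}
w(\partial_a^+c)-w(\partial_a^-c)=\sum_{g}w(c)_g\,\bigl(w(\partial_a^+g)-w(\partial_a^-g)\bigr),
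\end{equation}
because both sides are additive in $c$. In particular, $w(c)=0$ implies $w(\partial_a^+c)=w(\partial_a^-c)$.

For an upward closed family $\mathcal U$ of non-empty subsets of $\{1,\dots,d\}$, let $C(\mathcal U)$ consist of the cells all of whose faces with type in $\mathcal U$ have weight $0$.

\begin{lemma}\label{l.conical}
The cells of $C(\mathcal U)$ form a $d$-uple subcategory, which contains a composite only if it contains both factors. A cell whose type contains $a$ is an $a$-identity if and only if it lies in $C(\{A\mid a\in A\})$. Consequently, a composite in any direction is an $a$-identity only if both factors are.
\end{lemma}
\begin{proof}
Closure under faces, identities and composites is clear. Suppose that $c=c'\circ_bc''$ lies in $C(\mathcal U)$, and let $x$ be a face of $c'$ of type $A\in\mathcal U$. If $b\in A$, then $w(x)=0$ by additivity. Otherwise $x=\partial_b^\pm y$ for a face $y$ of $c'$ of type $A\cup\{b\}$. Then $w(y)=0$, so $w(x)=w(\partial_b^-y)$, and this vanishes because $\partial_b^-y$ is a face of $c$. The same argument applies to $c''$.

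An $a$-identity clearly lies in $C(\{A\mid a\in A\})$. The converse follows from the first assertion by structural induction, since generators have non-zero weight and composites of $a$-identities are $a$-identities.
\end{proof}

\section{Cells and their complexes of cuts}\label{s.cuts}

\subsection{Well-founded categories}
The \emph{composite} of a simplex $\sigma$ is the cell of the same type obtained by restricting along the unique active map. Let $\rho(\sigma)$ be the core of the composite. Then $\rho(\theta^*\sigma)=\rho(\sigma)$ for every active $\theta$.

\begin{definition}\label{d.wf}
A $d$-uple category $C$ is \emph{well-founded} if
\begin{enumerate}
\item a composite of two cells is an $a$-identity only if both factors are;
\item the non-degenerate cells can be well-ordered so that $\rho(\theta^*\sigma)<\rho(\sigma)$ whenever $\sigma$ is non-degenerate and $\theta$ is not active.
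\end{enumerate}
\end{definition}

A simplex in $C_\bn$ consists of $n_a$ \emph{layers} in direction $a$. By (1) and the Segal condition, it is degenerate precisely when, for some $a$, one of these layers composes to an $a$-identity. Hence restriction along an injective active map preserves non-degeneracy.

\begin{construction}
Let $c$ be a non-degenerate cell of a well-founded $C$. A \emph{subdivision} of $c$ is a non-degenerate simplex $\sigma\in C_\bn$ with composite $c$. Its \emph{cuts} are the pairs $(a,i)$ with $0<i<n_a$, ordered lexicographically. Injective active maps into $\bn$ correspond to sets of cuts. The subdivisions with $p+1$ cuts are therefore the $p$-simplices of a semisimplicial set $K_C(c)$, the \emph{complex of cuts} of $c$. We identify it with its realization.

Let $X\subset C$ be a $d$-uple simplicial subset, and let $K_X(c)\subset K_C(c)$ consist of the subdivisions that lie in $X$. We put
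\[
W(X,c)=\begin{cases}K_C(c)&\text{if }c\notin X,\\ K_C(c)\cup\mathrm{Cone}(K_X(c))&\text{if }c\in X,\end{cases}
\]
where the cone on the empty space is a point.
\end{construction}

\begin{example}\label{ex.shapes}
A \emph{box} is a product of $d$ intervals, possibly points, with endpoints in $\N$. A \emph{pasting shape} $I$ is a set of boxes that is closed under faces and under joining two $k$-dimensional boxes along a common facet to a $k$-dimensional box. An $\bn$-simplex of its nerve $[I]$ is a tuple of monotone maps $f_a\colon[n_a]\to\N$ such that every box with endpoints in the images of the $f_a$ belongs to $I$ \cite[Definition 3.2, Proposition 3.10]{Ruit}.

The non-degenerate cells of $[I]$ are the boxes of $I$. Ordering them by the sum of their side lengths shows that $[I]$ is well-founded. Its complexes of cuts are the complexes $K_I(B)$ of the introduction. We call $B$ \emph{indecomposable} if $K_I(B)=\emptyset$.
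\end{example}

For a $k$-dimensional cell $c$ of a computad, let $\mu_i(c)$ be the sum of all coefficients of the weights of its $i$-dimensional faces. We order the tuples $\mu(c)=(k,\mu_k(c),\dots,\mu_1(c))$ lexicographically.

\begin{proposition}\label{p.wf}
If $c$ equals $c'\circ_ac''$ or $c''\circ_ac'$, and $c''$ is not an $a$-identity, then $\mu(c')<\mu(c)$. Every computad is well-founded.
\end{proposition}
\begin{proof}
Say $c=c'\circ_ac''$. Let $\nu_i$ be the contribution to $\mu_i(c'')$ of the faces whose type contains $a$. Then
\[
\mu_i(c)-\mu_i(c')=\nu_i+\mu_i(\partial_a^+c'')-\mu_i(\partial_a^-c'').
\]
By Lemma~\ref{l.conical} there is a largest $j$ with $\nu_j>0$. For $i\geq j$ the last two terms cancel by \eqref{e.balance}, as $\nu_{i+1}=0$. So the difference is zero for $i>j$ and positive for $i=j$.

Condition (1) of Definition~\ref{d.wf} is Lemma~\ref{l.conical}. For (2), take a well-order that refines the comparison by $\mu$. The cell $\rho(\theta^*\sigma)$ either has smaller dimension than $\rho(\sigma)$, or is the composite of a simplex obtained from $\sigma$ by repeatedly removing outer layers. The first removal decreases $\mu$, and no removal increases it.
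\end{proof}

\subsection{The pasting theorems}
We now state the results that are proven in Section~\ref{s.proof}. The first contains Theorem~\ref{A}, by Example~\ref{ex.shapes}.

\begin{theorem}[The pasting criterion]\label{t.criterion}
Let $C$ be a well-founded $d$-uple category, $X\subset C$ a $d$-uple simplicial subset, and $0\leq n\leq\infty$. Then $X\to C$ is a Segal $n$-equivalence if and only if $W(X,c)$ is $n$-connected for every non-degenerate cell $c$ of $C$.
\end{theorem}

\begin{example}
Adjoin a least and a greatest element to a finite poset $P$. A linear extension turns the result into a 1-dimensional pasting shape $I$. Let $I_1$ and $I_2$ omit the least and the greatest element, respectively. Only the longest box of $I$ lies in neither, and its complex of cuts is the order complex of $P$. So $[I]$ is the pushout of $[I_1]$ and $[I_2]$ along their intersection in categories if and only if $P$ is connected, and in Segal spaces if and only if $P$ is contractible. Thus every finite homotopy type occurs in the criterion.
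\end{example}

\begin{theorem}\label{t.computad}
Let $c$ be a non-degenerate cell of a computad $C$. Then $K_C(c)$ is empty if $c$ is a generator, and connected otherwise. The computad is coherent if and only if all its non-empty complexes of cuts are contractible.
\end{theorem}

\begin{definition}\label{d.regular}
An edge $e$ of $[0,1]^d$ has a direction $a$ and a coordinate $\epsilon_b\in\{0,1\}$ for each $b\neq a$. For a cell $c$ of type $A\ni a$, let $e(c)$ be the face of type $\{a\}$ with coordinates $\epsilon_b$ for $b\in A\setminus\{a\}$. A computad is \emph{$E$-regular} if $e(g)$ is not an identity, for every $e\in E$ and every generator $g$ for which $e(g)$ is defined.
\end{definition}

\begin{theorem}\label{t.edges}
Suppose that $E$ contains an edge in each direction and that $C$ is $E$-regular. Then every complex of cuts of $C$ is empty or a simplex. In particular, $C$ is coherent.
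\end{theorem}

\begin{theorem}\label{t.corners}
Let $C$ be a double computad. If no two opposite corners both occur as degenerate corners of generating squares, then $C$ is coherent.
\end{theorem}

\begin{theorem}\label{t.counter}
\leavevmode
\begin{enumerate}
\item There is a finite triple computad that is not coherent, and whose generators have identity edges only in the third direction.
\item There is a finite double computad that is not coherent, and whose generators have degenerate corners only at the top right and the bottom left.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Permuting and reversing directions preserves coherence. So Theorem~\ref{C} follows from Theorems~\ref{t.corners} and~\ref{t.counter}(2). It implies the case $d=2$ of Theorem~\ref{B}, because each side of the square contains one corner from each opposite pair. The first assertion of Theorem~\ref{B} is Theorem~\ref{t.edges}.

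If $d\geq3$ and $E$ misses a direction, we may assume it is the third. Extend the computad of Theorem~\ref{t.counter}(1) constantly in the remaining directions. This operation is a left adjoint, so it yields an $E$-regular computad. The complexes of cuts do not change, so it is not coherent.
\end{proof}

For pasting shapes, it follows that strict freeness already implies homotopy coherent freeness.

\begin{corollary}\label{c.shapes}
For a pasting shape $I$, the following are equivalent:
\begin{enumerate}
\item for every box $B$, any two distinct vertices of $K_I(B)$ span an edge;
\item $[I]$ admits the structure of a computad;
\item $[I]$ admits the structure of a coherent computad.
\end{enumerate}
Suppose that they hold. Let $(I_i)$ be subshapes that together contain all indecomposable boxes, and such that $K_{I_i}(B)=K_I(B)$ whenever $B\in I_i$. Then $\bigcup_i[I_i]\to[I]$ is a Segal equivalence.
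\end{corollary}
\begin{proof}
Let $I^k$ consist of the boxes of dimension at most $k$. If (1) holds, then Theorem~\ref{t.criterion} shows that the union of $[I^{k-1}]$ and the indecomposable $k$-dimensional boxes includes into $[I^k]$ by a Segal $0$-equivalence. This gives (2). A non-degenerate cell of $[I]$ has no identity edges, so (2) implies (1) and (3) by Theorem~\ref{t.edges}. Clearly (3) implies (2). In the last statement, each space $W(\bigcup_i[I_i],B)$ is a cone or a simplex.
\end{proof}

\begin{remark}\label{r.ruit}
A locally composable shape satisfies (1): by \cite[Lemma 3.42]{Ruit}, the two halves of a box determined by one cut can be divided along any other cut. Its indecomposable boxes bound closed vertebrae, by \cite[Theorem 3.30]{Ruit}. The members of a covering \cite[Definition 3.47]{Ruit} together contain all closed vertebrae, and a member that contains a box $B$ contains all boxes of $I$ inside $B$. So Corollary~\ref{c.shapes} contains Ruit's pasting theorem, in the form of \cite[Remark 3.50]{Ruit}.
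\end{remark}

\section{Proof of the pasting theorems}\label{s.proof}

\subsection{The pasting criterion}
Fix a well-founded $C$ and a non-degenerate cell $c$, and write $K=K_C(c)$. The simplices with $\rho<c$, respectively $\rho\leq c$, form subobjects $C_{<c}\subset C_{\leq c}$ of $C$. Let $J$ be the category of subdivisions of $c$ and injective active maps. It has $c$ as initial object, and $J\setminus\{c\}$ has classifying space $K$.

\begin{lemma}\label{l.attach}
If $W(X,c)$ is $n$-connected, then $C_{<c}\cup(X\cap C_{\leq c})\to C_{\leq c}$ is a Segal $n$-equivalence.
\end{lemma}
\begin{proof}
For a sieve $N\subset J$, let $C_N$ consist of $C_{<c}$ and the simplices with core in $N$. The map in question is $C_N\to C_J$ for $N=J\cap X$. We claim that
\[
C_N\simeq\colim_{\sigma\in N}\ C_{<c}\sqcup_{O[\bn_\sigma]}\Delta[\bn_\sigma]\qquad\text{in }\Psh_{C_{<c}/}.
\]
In degree $\bm$, the right side is the disjoint union of $(C_{<c})_\bm$ and the classifying space of the category of pairs $(\sigma,\theta)$ with $\sigma\in N$ and $\theta\colon\bm\to\bn_\sigma$ active. This category is a disjoint union indexed by the value of $\theta^*\sigma$. Factor $\theta=\iota s$ with $s$ surjective and $\iota$ injective. Then $\iota^*\sigma$ is non-degenerate, so $(\iota^*\sigma,s)$ is the Eilenberg--Zilber decomposition of $\theta^*\sigma$. It is thus initial in its summand, which proves the claim.

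Let $Z$ be a levelwise $n$-truncated $d$-uple Segal space and $f\colon C_{<c}\to Z$ a map. By the claim, the space of extensions of $f$ to $C_N$ is $\lim_{\sigma\in N^\op}T_\sigma$, where $T_\sigma$ is the space of extensions of $f\sigma|_{O[\bn_\sigma]}$ to $\Delta[\bn_\sigma]$. The space $T=T_c$ is $n$-truncated, and all other $T_\sigma$ are contractible by Lemma~\ref{l.outer}. So the diagram $(T_\sigma)_{\sigma\in J}$ amounts to a map $\phi\colon K\to T$.

If $c\in X$, the limit over $N^\op$ is the fibre of the diagonal $T\to\Map(K_X(c),T)$ over the restriction of $\phi$. If $c\notin X$, it is a point. In both cases it is $\Map_{K/}(W(X,c),T)$. Restriction of extensions from $C_J$ to $C_N$ is therefore the map
\[
\Map_{K/}(*,T)\to\Map_{K/}(W(X,c),T),
\]
which is an equivalence if $W(X,c)$ is $n$-connected.
\end{proof}

For the converse, we show that $W(X,c)$ is invariant under Segal equivalences.

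\begin{lemma}\label{l.invariant}
There is a colimit-preserving functor $\W\colon\Psh_{/C}\to\Spc_{K/}$ with the following properties.
\begin{enumerate}
\item For $X\subset C$, we have $\W(X)\simeq W(X,c)$.
\item For a non-degenerate cell $g\colon\square_A\to C$, the map $\W(\partial\square_A)\to\W(\square_A)$ is an equivalence if $g\neq c$, and is $K\to K\sqcup*$ if $g=c$.
\item The functor $\tau_{\leq n}\W$ inverts Segal $n$-equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify $\Psh_{/C}$ with presheaves on the category of simplices of $C$. Let $\mathcal G$ be the full subcategory of simplices with $\rho=c$, and $\mathcal G'\subset\mathcal G$ that of the simplices whose core is not $c$. Let $G(X)$ and $G'(X)$ be the colimits of the restrictions of $X$ to $\mathcal G$ and $\mathcal G'$, and put
\[
\W(X)=G'(C)\sqcup_{G'(X)}G(X).
\]
This preserves colimits as a functor to spaces under $G'(C)$. For discrete $X$, the spaces $G(X)$ and $G'(X)$ are the classifying spaces of the categories of simplices of $X$ that lie over $\mathcal G$ and $\mathcal G'$. If $X\subset C$, or if $X$ is a subobject of a representable, taking cores reflects these categories onto their non-degenerate simplices. This gives $G'(C)\simeq K$ and (1). It also gives (2), since proper faces of $c$ have $\rho<c$.

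Next let $\tau\in C_\bm$ with $m_a\geq2$ for some $a$. We show that $\W$ inverts $O[\bm]\to\Delta[\bm]$. If $\rho(\tau)\neq c$, both objects have the same restriction to $\mathcal G$. So let $\rho(\tau)=c$, and write $\tau=s^*\bar\tau$ with $s\colon\bm\to\bn$ surjective and $\bar\tau$ non-degenerate. In the set $V=\coprod_b[m_b]$, call the subsets $s_b^{-1}(0)$ and $s_b^{-1}(n_b)$ the \emph{end fibres}, and let $M$ be the complement of their union.

The non-degenerate simplices of $\Delta[\bm]$ over $\mathcal G$ form the poset of subsets $U\subset V$ that meet every end fibre. Such a subset lies over $\mathcal G'$ if and only if it meets $M$. It lies in $O[\bm]$ if and only if it omits an endpoint of some $[m_b]$.

Suppose that there is a $v\in M$. For both objects, the map $U\mapsto U\cup\{v\}$ shows that $G'\to G$ is an equivalence, so $\W$ takes the value $K$ on both. Suppose now that $M=\emptyset$. Then $G'$ is empty for both objects, and the poset for $G(\Delta[\bm])$ has a greatest element. Let $v=1\in[m_a]$, and let $Q$ be the end fibre containing $v$. Since $Q\setminus\{v\}$ contains an endpoint of $[m_a]$, the zigzag
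\[
U\ \subset\ U\cup\{v\}\ \supset\ (U\setminus Q)\cup\{v\}\ \subset\ (V\setminus Q)\cup\{v\}
\]
stays in the poset for $G(O[\bm])$ and contracts it. So the map is inverted in this case too.

Let $R$ be the right adjoint of $\W$. By Lemma~\ref{l.outer} and what we have just shown, $R(T)$ is a $d$-uple Segal space for every space $T$ under $K$. It is levelwise $n$-truncated if $T$ is $n$-truncated. For such $T$, the functor $\Map_{K/}(\W(-),T)\simeq\Map_{/C}(-,R(T))$ inverts Segal $n$-equivalences. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
The inclusion $X\to C$ is the transfinite composite of the maps $X\cup C_{<c}\to X\cup C_{\leq c}$, which are pushouts of the maps in Lemma~\ref{l.attach}. So the condition is sufficient. It is necessary by Lemma~\ref{l.invariant}, since $W(C,c)$ is a cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.computad}]
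The objects of $C$ are the elements of $\Gamma_0$, and weights show that the other generators are distinct non-degenerate cells. By Lemma~\ref{l.invariant}(3), the functor $\pi_0\W$ takes pushouts in $\Cat^d(\Set)_{/C}$ to pushouts of sets. Applying it to the squares of Definition~\ref{d.computad} gives
\[
*=\pi_0\W(C)=\pi_0K_C(c)\sqcup\{g\in\Gamma\mid g=c\}.
\]
This is the first assertion.

Let $D^{-1}=\emptyset$ and $D^k=C(\{A\mid|A|>k\})$ for $k\geq0$. Let $X^k\subset D^k$ be the $d$-uple simplicial subset generated by $D^{k-1}$ and $\Gamma_k$. It is the pushout in $\Psh$ of $D^{k-1}$ along $\coprod_{g\in\Gamma_k}(\partial\square_{A(g)}\to\square_{A(g)})$. We apply Theorem~\ref{t.criterion} to $X^k\subset D^k$.

By Lemma~\ref{l.conical}, each $D^j$ contains all subdivisions of its cells. So $W(X^k,c)$ is contractible for $c\in X^k$. Every other non-degenerate cell $c$ of $D^k$ is not a generator and has $W(X^k,c)=K_C(c)$, which is connected. Hence $X^k\to D^k$ is a Segal $0$-equivalence, and inductively $C^k\cong D^k$.

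It follows that $C$ is coherent if and only if all maps $X^k\to D^k$ are Segal equivalences. Every non-degenerate cell that is not a generator lies in $D^k\setminus X^k$ for some $k$. So the case $n=\infty$ of the criterion finishes the proof.
\end{proof}

\subsection{One edge in each direction}

\begin{proof}[Proof of Theorem~\ref{t.edges}]
Choose $e_a\in E$ in each direction $a$. We first show by structural induction that $c$ is an $a$-identity whenever $e_a(c)$ is an identity. For generators and identities this is clear. If $c=c'\circ_ac''$, then $e_a(c')$ and $e_a(c'')$ are identities by Lemma~\ref{l.conical}. If $c=c'\circ_bc''$ with $b\neq a$, then $e_a(c)$ is the edge $e_a$ of one factor, say $c'$, and $e_a(c'')$ lies in the common face. So $c'$ is an $a$-identity, hence $e_a(c'')$ is an identity, and hence $c''$ is an $a$-identity.

For $\sigma\in C_\bn$, consider the string of $n_a$ arrows along the edge $e_a$ of $\sigma$. Let $\lambda_a^\sigma(i)$ be the number of generators in the first $i$ of them, counted with multiplicity. For active $\theta$ we have $\lambda_a^{\theta^*\sigma}=\lambda_a^\sigma\theta_a$. By the previous paragraph, $\lambda_a^\sigma\colon[n_a]\to\N$ is injective if $\sigma$ is non-degenerate. In that case an active map $\theta$ is determined by $\theta^*\sigma$.

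We prove by well-founded induction that every non-degenerate cell $c$ has a \emph{finest} subdivision, of which every simplex with $\rho=c$ is an active restriction. By the uniqueness just noted, $K_C(c)$ is then empty or a simplex. A generator is its own finest subdivision, so assume that $K_C(c)$ is connected.

Let $v$ be a vertex of $K_C(c)$, that is, a factorization $c=c'\circ_ac''$, with common face $f$. Let $\phi'\in C_{\mathbf p'}$, $\phi''\in C_{\mathbf p''}$ and $\psi\in C_{\mathbf q}$ be the finest subdivisions of the cores of $c'$, $c''$ and $f$. The target of $\phi'$ and the source of $\phi''$ in direction $a$ are of the form $\alpha'^*\psi$ and $\alpha''^*\psi$, with $\alpha'$ and $\alpha''$ active. For $b\neq a$, consider
\[
[p_b']\xrightarrow{\alpha_b'}[q_b]\xleftarrow{\alpha_b''}[p_b''].
\]
If $e_b$ has $a$-coordinate $0$, then $\lambda_b^{\phi''}=\lambda_b^\psi\alpha_b''$, so $\alpha_b''$ is injective. Otherwise $\alpha_b'$ is injective. In both cases the fibre product is a finite non-empty chain, and its two projections are active. The restrictions of $\phi'$ and $\phi''$ along these projections match, so they glue in direction $a$ to a simplex. Let $\phi_v$ be its core.

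A subdivision $\sigma$ with vertex $v$ is glued from active restrictions $\theta'^*\phi'$ and $\theta''^*\phi''$. These agree on their common face, so $\alpha_b'\theta_b'=\alpha_b''\theta_b''$ for $b\neq a$ by uniqueness. Hence $\sigma$ is an active restriction of $\phi_v$. This shows that $\phi_v$ is a subdivision of $c$, and that every simplex of $K_C(c)$ containing $v$ is a face of it.

If $v$ and $v'$ are joined by an edge, then $\phi_v$ and $\phi_{v'}$ are faces of each other, and so they are equal. By connectedness, $\phi_v$ does not depend on $v$. It is the finest subdivision of $c$.
\end{proof}

\subsection{Double computads}
We write $x|y$ for horizontal composites of squares and $x/y$ for vertical ones, with $x$ on top. The \emph{$/$-identities} are the squares $1_f$ with $f$ a horizontal arrow, and the \emph{$|$-identities} are the squares $1_u$ with $u$ a vertical arrow. A \emph{double identity} is both.

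Let $C$ be as in Theorem~\ref{t.corners}. After a symmetry of the square, no generator has a degenerate top corner. It follows by structural induction that a square with degenerate top left corner is a double identity. Indeed, if $x|y$ or $x/y$ has this corner degenerate, then so does $x$. Thus $x$ is a double identity, and the induction hypothesis applies to $y$. The same holds for the top right corner. We will use only the following two consequences, which are invariant under \emph{transposition}, the exchange of the two directions.
\begin{itemize}
\item[(N1)] A square with degenerate top left corner is a double identity.
\item[(N2)] In a non-degenerate $2\times2$ array of squares, the four inner edges are not all identities.
\end{itemize}
For (N2), note that both bottom entries would be double identities.

Let $H(c)$ be the category of factorizations $c=x/y$ of a square $c$, whose morphisms are the threefold factorizations. Let $V(c)$ be the analogous category for $|$. A factorization is \emph{proper} if neither factor is an identity for the composition in question. It is \emph{loose} if it is proper and the common side of its factors is an identity. For $v=(x,y)\in V(c)$ with common side $u$, horizontal composition gives a functor
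\[
H_v:=H(x)\times_{[u]}H(y)\longrightarrow H(c),
\]
where $[u]$ is the finite chain of factorizations of the path $u$.

A \emph{row} is a square that is not a $/$-identity and has no proper factorization $x/y$. By Proposition~\ref{p.wf}, every square is a vertical composite of rows. An \emph{exchange} in such a factorization replaces two consecutive rows by two others according to
\[
(\alpha|1)/(1|\beta)\quad\longleftrightarrow\quad(1|\beta)/(\alpha|1),
\]
where the common side of $\alpha$ and $\beta$ is an identity and each $1$ is a $/$-identity.

\begin{proposition}\label{p.double}
For every square $c$, the following statements and their transposes hold.
\begin{itemize}
\item[(a)] Any two factorizations of $c$ into rows are related by exchanges.
\item[(b)] $H(c)$ is a finite distributive lattice.
\item[(c)] $H_v\to H(c)$ is an isomorphism for all $v\in V(c)$.
\item[(d)] $H(c)$ and $V(c)$ do not both contain loose elements, and a loose element of $V(c)$ is comparable with all elements of $V(c)$.
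\end{itemize}
\end{proposition}

The proof is by induction on $\mu(c)$. To prepare it, we view rows as rewriting rules. Let $r$ be a row that satisfies the proposition. The loose elements of $V(r)$ form a finite chain, and we cut $r$ along all of them. A loose composite $x|y$ equals $(x|1)/(1|y)$, so exactly one of the resulting pieces $\bar r$ is not a $/$-identity. Thus
\[
r=1_f\,|\,\bar r\,|\,1_g,
\]
where either outer factor may be absent. Among squares that satisfy the proposition, composing horizontally with a $/$-identity neither affects the property of being a row, by (c), nor changes $\bar r$.

Encode a horizontal path $h$ by the word $\mathsf Lh\mathsf R$ in the generating arrows and two end markers. The \emph{input} of $r$ is the subword of its top word formed by the top of $\bar r$, together with $\mathsf L$ if the left side of $r$ is not an identity, and with $\mathsf R$ if the right side is not. The \emph{output} is defined in the same way from the bottom of $\bar r$. The bottom word of $r$ is obtained from its top word by replacing the input by the output. By (N1), \emph{the input is not empty}.

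\begin{lemma}\label{l.rewrite}
Suppose that $c$ satisfies \textup{(a)}. Suppose that the proposition holds for all squares of smaller $\mu$, and also for $c$ if $c$ is a row. Let $S$ index the rows in one factorization of $c$.
\begin{enumerate}
\item $H(c)$ is isomorphic to a sublattice $\F$ of the power set of $S$ that contains $\emptyset$ and $S$, and whose covering relations add one element.
\item If $u$ is the left or right side of $c$, then $H(c)\to[u]$ preserves meets and joins.
\item If $\{p\}$ and $S\setminus\{p\}$ lie in $\F$, then $S\setminus\{p\}=S_1\sqcup S_2$ with $S_1,S_2\in\F$, and $c=x_1|\bar p|x_2$. Here the common sides are identities, $x_i$ is a vertical composite of the squares $\bar s$ for $s\in S_i$ padded by $/$-identities, and $x_i$ may be absent if $S_i=\emptyset$.
\end{enumerate}
In particular, if $H(c)$ is Boolean of rank at least $2$, then $V(c)$ has a loose element.
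\end{lemma}
\begin{proof}
Give distinct names to the letters in the top word of $c$ and in the outputs of the chosen rows. Each $s\in S$ becomes a rule for rewriting named words, and the inputs of these rules are non-empty and pairwise disjoint. A \emph{run} is a sequence of distinct rules that can be applied in succession to the top word. Let $\F$ consist of the underlying sets of runs.

Two rules that apply to the same word can be applied in either order, with the same result. We call this change of order a \emph{swap}. A rule that applies to the top word can thus be swapped to the front of any run containing it, and can be prefixed to any run not containing it. By induction on length, runs with the same underlying set are related by swaps, $\F$ is closed under unions, and a run for $U$ extends to a run for any $U'\supset U$ in $\F$.

Let $U,U'\in\F$ intersect, and let $s$ be the first rule of a run for $U$ that belongs to $U'$. Then $s$ applies after each of two disjoint runs. A rule that produced a letter of its input would occur in both runs, so these letters all belong to the top word. A rule that consumed a letter lying between them would also occur in both runs, so they are consecutive there. Hence $s$ applies to the top word. Applying it first and inducting shows that $U\cap U'\in\F$.

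Swapping two consecutive rules amounts to an exchange of the corresponding rows, and every exchange is of this form. A sequence of rows determines its run, since each row determines the letters it consumes. By (a), the runs with underlying set $S$ therefore correspond bijectively to the factorizations of $c$ into rows. Composing initial and final segments gives a functor $\F\to H(c)$ that is surjective on objects and morphisms. It is injective on objects, by (a) for the upper factor. So it is an isomorphism, which proves (1).

The rules that consume a copy of $\mathsf R$ occur in the same order in all runs, and the position on the right side of $c$ depends only on how many of them have been used. The same holds for $\mathsf L$. This gives (2).

In (3), the input of $p$ survives throughout a run for $S\setminus\{p\}$. Every other rule acts to its left or to its right, and the rules on the two sides act independently. Let $S_1$ and $S_2$ be these two sets of rules.
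\end{proof}

A \emph{diamond} is an interval isomorphic to $[1]\times[1]$. We use four facts about a finite distributive lattice, which follow by viewing it as the lattice of ideals of a poset. Two covers of an element span a diamond. Saturated chains with the same endpoints are related by moves across diamonds. An element that is not comparable with all others is a middle element of a diamond. Finally, if removing the top and bottom leaves more than one component, then the lattice is a diamond.

Note also that the interval of $H(c)$ given by $c=c_1/c_2/c_3$ is $H(c_2)$, and similarly for $H_v$.

\begin{proof}[Proof of Proposition~\ref{p.double}]
For identities the statements follow from Lemma~\ref{l.conical}. Let $c$ be non-degenerate, and assume the proposition for all squares of smaller $\mu$, which we call \emph{small}. The factors in a proper factorization of $c$ are small. Each step below is carried out in both directions before the next one.

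\emph{Step 1: the lattices $H_v$.} Let $v=(x,y)\in V(c)$ be proper. By Lemma~\ref{l.rewrite}(2), $H_v$ is a sublattice of $H(x)\times H(y)$, so it is distributive. If $v<v'$ are proper and given by $c=x|y'|z$, then (c) for $x|y'$ and $y'|z$ identifies both $H_v$ and $H_{v'}$ with the fibre product of $H(x)$, $H(y')$ and $H(z)$. Hence
\begin{equation}\label{e.local}
H_v\cong H_{v'}\quad\text{over }H(c).
\end{equation}

Suppose that $H_v$ has length at least $2$. A maximal chain then factors $c$ into small squares, which are rows by (c). We claim that a move across a diamond of $H_v$ is an exchange. Passing to the middle factors, we may assume that $H_v$ is itself a diamond, with atoms $P$ and $Q$. The map $H_v\to[u]$ preserves meets, so it sends one of them, say $P$, to $0$. Being an atom, $P$ consists of a single rule $p$ that does not involve the side $u$. Say $p$ belongs to $x$; the other case is its mirror image.

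The element $Q$ consists of all remaining rules, so Lemma~\ref{l.rewrite}(3) gives $x=x_1|\bar p|x_2$. No rule in $S_1$ involves $u$. So $(S_1,\emptyset)$ is an element of $H_v$ below $Q$, and it is either $0$ or $Q$. In the first case, the move is the exchange for $\alpha=x_1|\bar p$ and $\beta=x_2|y$. In the second, it is the exchange for $\alpha=x_1$ and $\beta=\bar p|x_2|y$.

\emph{Step 2: statements \textup{(a)} and \textup{(b)}.} These are clear if $c$ is a row. Otherwise $K_C(c)$ is connected by Theorem~\ref{t.computad}. Its vertices are the proper elements of $H(c)$ and $V(c)$, and we label them as follows. A proper $h\in H(c)$ gets the exchange class of the row factorizations that refine it. This is a single class, by (a) for the two factors. A proper $v\in V(c)$ gets the class given by the maximal chains of $H_v$ if $H_v$ has length at least $2$, and a special symbol otherwise.

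Adjacent vertices have the same label. For an edge $h<h'$, take a common refinement. For an edge $v<v'$, use \eqref{e.local}. An edge joining $h$ and $v$ is a lift of $h$ to $H_v$, and we take a maximal chain through it. So the label is constant. This proves (a), and shows that the special symbol does not occur. Now (b) follows from Lemma~\ref{l.rewrite}.

\emph{Step 3: statement \textup{(c)}.} This is clear if $v$ is not proper. If $c$ is a row, both sides are $[1]$. Otherwise, by Steps 1 and 2, the map $H_v\to H(c)$ preserves maximal chains, which have some length $\ell\geq2$. Two covers of an element of $H_v$ span a diamond and so give a swap of two rules. They therefore have distinct images. Hence a saturated chain starting at the bottom of $H(c)$ has at most one lift.

Let $\ell\geq3$. If one side of a diamond in $H(c)$ lifts, then the entire diamond lifts with the same endpoints, by (c) for the corresponding small square. So all maximal chains lift, and saturated chains from the bottom to a given element have lifts with the same endpoint. Thus $H_v\to H(c)$ is an isomorphism. If $\ell=2$ and $H(c)$ is a chain, the same follows from uniqueness of lifts.

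It remains to treat the case that $H(c)$ is a diamond. Lemma~\ref{l.rewrite}(3) gives a loose $v_0\in V(c)$ with $H_{v_0}\cong H(c)$. By \eqref{e.local}, we are done if the proper elements of $V(c)$ form a connected poset. If they do not, then $V(c)$ is a diamond, and $H(c)$ has a loose element by the transpose of Lemma~\ref{l.rewrite}. Its lift to $H_{v_0}$ contradicts (N2).

\emph{Step 4: statement \textup{(d)}.} The first assertion follows from (c) and (N2). Suppose that a loose $v\in V(c)$ is not comparable with all elements. It is then a middle element of a diamond $V(c')$, where $c'$ is small or equal to $c$. So $V(c')$ has a loose element. By the transpose of Lemma~\ref{l.rewrite}, so has $H(c')$. This contradicts the first assertion for $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.corners}]
Arrows of $C$ are paths of generators, so their complexes of cuts are empty or simplices. Let $c$ be a non-degenerate square that is not a generator. Iterating Proposition~\ref{p.double}(c), we see that arrays with composite $c$ correspond bijectively to pairs of a horizontal and a vertical multiple factorization of $c$. Hence $K_C(c)$ is the join of the order complexes of the proper elements of $H(c)$ and of $V(c)$.

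One of these lattices has length at least $2$, say $H(c)$. Suppose that both are Boolean. Then $V(c)$ has a loose element by Lemma~\ref{l.rewrite}. So it has length at least $2$, and $H(c)$ has a loose element too. This contradicts (d).

Thus one of the lattices is not Boolean. In that lattice the join $m$ of the atoms is proper, and $h\geq h\wedge m\leq m$ contracts the poset of proper elements. So $K_C(c)$ is contractible, and Theorem~\ref{t.computad} applies.
\end{proof}

\subsection{Two counterexamples}
The first example is built from the pinwheel.

\begin{proof}[Proof of Theorem~\ref{t.counter}(1)]
The triple category $\Delta[3,3,0]$ is a computad generated by its unit boxes. Consider the rectangles
\[
D_1=[0,2]\times[0,1],\quad D_2=[2,3]\times[0,2],\quad D_3=[1,3]\times[2,3],\quad D_4=[0,1]\times[1,3].
\]
Obtain $C$ by attaching, for each $i$, a cube $g_i$ with the same boundary as $1_3D_i$. By Lemma~\ref{l.conical}, all cells of types $\{3\}$, $\{1,3\}$ and $\{2,3\}$ are $3$-identities.

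There is a triple category $M$ with the same cells as $C$ in dimensions at most $2$, whose cubes are the pairs $(B,m)$. Here $B\subset[0,3]^2$ is a box, and $m\in\N^4$ satisfies $m_i=0$ unless $D_i\subset B$. The cube $(B,m)$ has the boundary of $1_3B$, and all compositions add the vectors $m$. We claim that the evident functor $C\to M$ is an isomorphism.

For $D_i\subset B$, let $g_i^B$ be the cube obtained by padding $g_i$ with $3$-identities to fill $B$. By structural induction and interchange, every cube $c$ with $\partial_3^-c=B$ is a $\circ_3$-composite of cubes $g_i^B$. Any two of the $D_i$ are separated by a coordinate line, so the $g_i^B$ commute, again by interchange. The claim follows.

Let $c=([0,3]^2,(1,1,1,1))$. Each inner coordinate line passes through the interior of some $D_i$, so $c$ can only be cut in the third direction. Its subdivisions are the ordered partitions of $\{1,2,3,4\}$. Hence $K_C(c)$ is the barycentric subdivision of the boundary of a tetrahedron, which is not contractible.
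\end{proof}

For the second example, we use the general associativity theorem of \cite{DP} in the following form. Suppose that a rectangle is tiled by rectangles, that the segments between consecutive vertices are labelled by arrows of a double category, and that the tiles are labelled by squares with the resulting boundaries. Then all ways of composing the tiles, two at a time, to a single square give the same result.

\begin{proof}[Proof of Theorem~\ref{t.counter}(2)]
Consider the following tiling of a $5\times5$ square. Each letter marks one tile, and each symbol $\bullet$ or $1$ is a separate unit tile.
\[
\begin{matrix}
s&s&P&P&1\\
s&s&\bullet&\bullet&Q\\
R&\bullet&\bullet&\bullet&Q\\
R&\bullet&\bullet&t&t\\
1&S&S&t&t
\end{matrix}
\]
Our computad $C$ has one object. It has a generating arrow for each unit segment that separates two tiles, neither of which is marked $1$. All other sides of $P,Q,R,S$ are identities, and the tiles $1$ are double identities. The tiles $P,Q,R,S$ and the seven tiles $\bullet$ are generating squares.

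Let $r,b$ be the right and bottom sides of the tile $s$, and let $l,k$ be the left and top sides of the tile $t$. These are paths of length $2$. We add horizontal generators $f,f'$, vertical generators $u,u'$, and four generating squares with the following sides.
\[
\begin{array}{c|cccc}
&\text{top}&\text{bottom}&\text{left}&\text{right}\\\hline
G_1&f&1&1&r\\
G_2&1&b&u&1\\
G_3&1&f'&l&1\\
G_4&k&1&1&u'
\end{array}
\]
All degenerate corners of the fifteen generating squares are at the top right or the bottom left. The construction is symmetric under transposition and under the half-turn.

Put $s=G_1/G_2=G_2|G_1$ and $t=G_4/G_3=G_3|G_4$. Interchange gives $s=a_1|s_1=a_2/s_2$ and $t=t_1|z_1=t_2/z_2$, where
\begin{align*}
a_1&=G_1/1_u,&s_1&=1_r/G_2,&a_2&=G_2|1_f,&s_2&=1_b|G_1,\\
z_1&=1_{u'}/G_3,&t_1&=G_4/1_l,&z_2&=1_{f'}|G_4,&t_2&=G_3|1_k.
\end{align*}
The squares $s_1,t_1$ factor between the two rows of their tiles, and $s_2,t_2$ factor between the two columns.

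\emph{A loop of cuts.} Once the tile $s$ is divided between its rows, the tiling can be composed. Indeed, cut off the first row, and cut the remainder between the third and fourth columns. The left part splits into its top row, its two middle rows and its bottom row. The right part splits above $t$. All resulting pieces can evidently be composed. By symmetry, dividing either $s$ or $t$ in either direction suffices.

We thus obtain composites $F(s',t')$ of the tiling, with $s'$ and $t'$ placed in the large tiles, for all $s'\in\{s,s_1,s_2\}$ and $t'\in\{t,t_1,t_2\}$ with $(s',t')\neq(s,t)$. Write $F_{ij}=F(s_i,t_j)$. General associativity gives
\[
F(s,t_j)=a_1|F_{1j}=a_2/F_{2j},\qquad F(s_i,t)=F_{i1}|z_1=F_{i2}/z_2.
\]
For example, both sides of the first equation are composites of the tiling with an extra column, which consists of $a_1$ and double identities. Consequently, the four non-degenerate arrays
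\[
\begin{pmatrix}a_1&F_{11}&z_1\end{pmatrix},\qquad
\begin{pmatrix}a_2&1\\F_{21}&z_1\end{pmatrix},\qquad
\begin{pmatrix}a_2\\F_{22}\\z_2\end{pmatrix},\qquad
\begin{pmatrix}a_1&F_{12}\\1&z_2\end{pmatrix}
\]
have the same composite $c$ and form a cycle in $K_C(c)$. Its vertices split off $a_1,z_1,a_2,z_2$, which have weights $G_1,G_3,G_2,G_4$.

\emph{The loop is essential.} The weight of $c$ contains each generating square once. Its top is $f$ and its bottom is $f'$. Let $c=x|y$ be proper, and let $N$ be the set of generators in $w(x)$. Apply \eqref{e.balance} to the top and bottom of $x$. It shows that two generators sharing a horizontal generating arrow lie both in $N$ or both outside $N$. All generators except $G_1$ and $G_3$ are linked in this way, since $G_2,S,P,G_4$ connect consecutive columns.

Next apply \eqref{e.balance} to the vertical sides of $x$. The weight of the right side has no negative coefficients, so $N$ contains the left neighbours of its members. Thus $G_3\in N$ implies $S\in N$, and $P\in N$ implies $G_1\in N$. If $N$ were empty, the top and bottom of $x$ would have equal weights, hence weight zero, and $x$ would be a $|$-identity by Lemma~\ref{l.conical}. Likewise $w(y)\neq0$. So either $w(x)=G_1$ or $w(y)=G_3$. By symmetry, a proper factorization $c=x/y$ has either $w(x)=G_2$ or $w(y)=G_4$. This assigns a label $G_i$ to every vertex of $K_C(c)$.

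No edge joins vertices labelled $G_1$ and $G_2$. Indeed, the top left entry of such a $2\times2$ array would have weight zero. By \eqref{e.balance} for the left column and the top row, it would have top $f$ and left side $u$. But a square of weight zero is an identity in one of the two directions, by structural induction. Similarly, no edge joins vertices labelled $G_3$ and $G_4$.

The labels therefore define a map from $K_C(c)$ to the circle $\{G_1,G_2\}*\{G_3,G_4\}$, which restricts to a homeomorphism on our cycle. So $K_C(c)$ is not contractible.
\end{proof}

\begin{remark}
No generator in this example has a degenerate top left corner, so (N1) holds. In particular, the only square whose four sides are identities is the double identity.
\end{remark}

\section{Outlook: the \texorpdfstring{$d$}{d}-categorical nerve}\label{s.outlook}

Every Segal space is \emph{$1$-fold}, and a $d$-uple Segal space $Z$ is \emph{$d$-fold} if $Z_{0,\bullet,\dots,\bullet}$ is essentially constant and $Z_{1,\bullet,\dots,\bullet}$ is $(d-1)$-fold. The complete $d$-fold Segal spaces model $(\infty,d)$-categories. Let $\{I\}$ be the reflection of $[I]$ into $d$-fold Segal spaces. Ruit conjectured that $\{I\}$ is discrete and complete for every pasting shape $I$, and derived an $(\infty,d)$-categorical pasting theorem from this assumption \cite[Conjecture 5.6, Theorem 5.9]{Ruit}.

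\begin{theorem}\label{t.conj}
If $I$ is a locally composable 2-dimensional pasting shape, then $\{I\}$ is discrete and complete. For every $d\geq2$ there is a $d$-dimensional pasting shape $I$ for which $\{I\}$ is not discrete. For $d\geq3$ it can be chosen composable.
\end{theorem}
\begin{proof}
Let $I$ be locally composable of dimension $2$. By Corollary~\ref{c.shapes} and Remark~\ref{r.ruit}, $[I]$ is a coherent computad. Local composability implies that an edge of $I$ can be cut at every vertex of $I$ in its interior. So the category $V=[I]_{0,\bullet}$ of vertical arrows is free on a disjoint union of linear graphs, and its classifying space $|V|$ is discrete.

Let $C$ be the double computad with objects $\pi_0|V|$, no vertical generators, and the same horizontal generators and generating squares as $[I]$. The tops of these squares are not identities, so $C$ is coherent by Theorem~\ref{B}. In $\Cat^2(\Spc)$, the objects $[I]$ and $C$ are thus obtained by attaching the same cells to $V$ and to $\pi_0|V|$. Hence $[I]\to C$ is a pushout of $V\to\pi_0|V|$.

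For a 2-fold Segal space $Z$, we have $\Map(V,Z)\simeq\Map(|V|,Z_{0,0})$. So $[I]\to C$ induces an equivalence on maps into $Z$. Since $C$ is itself 2-fold, we get $\{I\}\simeq C$. This is discrete. It is complete because all its invertible cells are identities, by Lemma~\ref{l.conical}.

For the negative statements, let $T$ be a space. Then $\bn\mapsto T^{n_1+1}$ is a $d$-fold Segal space, and maps from any $X\in\Psh$ into it are the same as maps $|X_{0,\bullet,\dots,\bullet}|\to T$. So the space of objects of $\{I\}$ is $|[I]_{0,\bullet,\dots,\bullet}|$. For $d=2$, this is a circle when $I$ consists of the four edges $\{0\}\times[i,j]$ with $i\in\{0,1\}$ and $j\in\{2,3\}$, and their vertices.

For $d\geq3$, let $I$ consist of the boxes $B_1\times\dots\times B_d\subset[0,2]\times[0,1]^{d-1}$ such that $1$ is not an endpoint of $B_1$, or one of $B_2,\dots,B_d$ is a point. This is a single $d$-dimensional box with a subdivided boundary, so it is a closed grid in the sense of \cite[Definition 3.20]{Ruit}. The boxes of $I$ inside any box of lower dimension form a standard grid. Hence $I$ is composable \cite[Definition 3.28]{Ruit}. The boxes with $B_1=\{1\}$ form the boundary of a $(d-1)$-cube, so the space of objects of $\{I\}$ has a component $S^{d-2}$.
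\end{proof}

Since the reflection is a left adjoint, every colimit of $d$-uple Segal spaces obtained in this paper gives a colimit of $d$-fold Segal spaces and, after completion, of $(\infty,d)$-categories. Theorem~\ref{t.conj} shows that for $d\geq3$ the resulting $d$-fold Segal spaces need not be strict, even for composable shapes.

\end{document}
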